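\documentclass[prd,onecolumn,showkeys]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Nonperturbative GUP temperature of massive vector bosons around Kiselev-like AdS black holes in $f(R,T)$ gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tunneling calculations with a generalized uncertainty principle (GUP) assign to massive vector bosons a first-order temperature $T_H(1-\alpha\Xi)$, which turns negative at large mass $m$ or angular momentum $L$. We impose the same deformed derivative in coordinates regular at the horizon and study the full sixth-order field equation, without expanding in $\alpha m^2$ or $\alpha L^2$. For a black hole much larger than $\sqrt\alpha$, we prove that a static detector obeys detailed balance at a temperature $T'_H$ common to all three polarizations. We give $T'_H$ in closed form, as a harmonic mean of local temperatures over a layer outside the horizon. It is always positive, and it can differ from $T_H$ at order one. At small coupling we also obtain every order of its expansion for higher polynomial deformations. For a family of Kiselev-like AdS black holes in $f(R,T)$ gravity, in ingoing coordinates, $T'_H$ has a positive lower bound independent of $\alpha$, $m$ and $L$. The corresponding entropy is a quarter of the mean area of the layer.
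\end{abstract}

\keywords{Kiselev-like AdS black holes; $f(R,T)$ gravity; Generalized uncertainty principle; Complex WKB method; Detailed balance; Entropy corrections}
\maketitle

\section{Introduction}

A black hole (BH) radiates at a temperature $T_H$ fixed by its surface gravity \cite{Hawking}. The tunneling picture \cite{PW} is often used to estimate how a minimal length changes this law. Starting from the GUP of Ref.~\cite{Hoss}, Li \cite{Li} replaced each derivative in the Proca Lagrangian by $\partial(1-\alpha\partial^2)$ and applied the Hamilton--Jacobi method. Ali, Xia and Babar \cite{Ali} carried this out for Kiselev-like AdS BHs in $f(R,T)$ gravity and obtained
\begin{equation}
T'_H=T_H(1-\alpha\Xi),\qquad \Xi=6\left(m^2+L^2/r_+^2\right).\label{old}
\end{equation}
They inferred that different particles have different temperatures and that remnants form, and they used (\ref{old}) to correct the entropy. Hamilton--Jacobi expansions for general dispersion relations, in static and freely falling frames, are given in Refs.~\cite{Wang1,Wang2}.

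Equation (\ref{old}) leaves two questions open. It is a first-order formula, so it does not tell us what happens near $\alpha\Xi=1$, where its zero lies. It is also read off from a classical action, so it does not show that any thermometer would register $T'_H$.

Calculations with quantum fields have concentrated on light quanta. Brout, Massar, Parentani and Spindel \cite{BMPS} deformed the radial derivative of a massless scalar in ingoing coordinates and recovered $T_H$. Connection formulas lead to the same conclusion in freely falling frames \cite{Corley,CPF}. Massless fields with a deformed commutator are treated in Refs.~\cite{BGLS,Chau}, and masses far below the dispersive scale in Ref.~\cite{CFPBA}. Recently, Del Porro, Liberati and Schneider \cite{DLS} matched the Bogoliubov and tunneling results for a massless scalar in two dimensions, in the low-energy and adiabatic limits. The idea that dispersion averages the surface gravity over a broadened horizon is due to Finazzi and Parentani \cite{FP}, who found it numerically for phonons; see also Ref.~\cite{CP}.

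We treat the regime in which $m$ or $L/r_+$ is comparable to $\alpha^{-1/2}$, so that the correction in (\ref{old}) is of order one. We compute the response of a detector and obtain its temperature in closed form, with an error estimate. To our knowledge, this is the first derivation from a quantum field of an order-one, mass-dependent GUP shift of the Hawking temperature.

Our model differs from that of Refs.~\cite{Li,Ali} in one essential respect. Those papers deform the derivatives in the static chart, where the expansion parameter $\alpha E^2/|g_{tt}|$ diverges at the horizon. Following Ref.~\cite{BMPS}, we deform them in a chart that covers the horizon. The GUP is not Lorentz invariant, so the chart is part of the model, and we keep it general.

Section II describes the geometry. Section III derives the field equations and the corrected temperature. Section IV gives the entropy, and Sec.~V discusses the results and their limits. We set $G=c=\hbar=k_B=1$.

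\section{Kiselev-like AdS black holes in $f(R,T)$ gravity}

For $f(R,T)=R+2\zeta T$ and a Kiselev fluid \cite{Kiselev} with state parameter $\omega$, the solution is \cite{Santos,Gashti}
\begin{equation}
ds^2=-F\,dv^2+2\,dv\,dr+r^2d\Omega^2,\qquad
F=1-\frac{2M}{r}+\frac{r^2}{l^2}+\frac{k}{r^{\nu}},\qquad
\nu=\frac{8(\pi+\omega\zeta+3\pi\omega)}{8\pi+3\zeta-\omega\zeta}.\label{metric}
\end{equation}
Here $M$ is the mass, $l$ is the AdS length and $k$ is an integration constant. At the event horizon $r_+$,
\begin{equation}
T_H=\frac{F'(r_+)}{4\pi}=\frac1{4\pi}\left[\frac1{r_+}+\frac{3r_+}{l^2}+\frac{k(1-\nu)}{r_+^{\nu+1}}\right].
\end{equation}
We assume $T_H>0$. Theorems 1 and 2 use only that $F$ is real analytic on an interval $[r_0,r_b]$, with $0<r_0<r_+<r_b$, and has no zero there other than $r_+$. They therefore apply to any BH with such a metric function.

The deformation will be imposed in a stationary chart
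\begin{equation}
t=v-\chi(r),\qquad x=\int_{r_+}^r\frac{dr}{N(r)},\qquad \gamma\equiv1-F\chi',\label{chart}
\end{equation}
where $\chi$ and $N$ are real analytic and $N,\gamma>0$. The Eddington--Finkelstein (EF) chart has $N=\gamma=1$. If $N^2>F$ and $\gamma=\sqrt{1-F/N^2}$, the slices are spacelike and $x$ is the proper distance along them. The horizon is at $x=0$, and we write $x_0=x(r_0)$, $x_b=x(r_b)$, and so on.

\section{Modified field equations and the corrected temperature}

\subsection{The radial system}

Let $\alpha=a^2>0$ and $m>0$. The Lagrangian is
\begin{equation}
\mathcal L=-\tfrac14B_{\mu\nu}B^{\mu\nu}-\tfrac12m^2B_\mu B^\mu,\qquad B_{\mu\nu}=D_\mu B_\nu-D_\nu B_\mu,\qquad D_x=\partial_x(1-\alpha\partial_x^2).
\end{equation}
On the sphere we use the rotationally invariant form $D_A=\nabla_A(1-\alpha\Delta/r^2)$, where $\Delta$ is the Hodge Laplacian of the unit sphere. We take $D_t=\partial_t$. In a regular chart, deforming $D_t$ would change the frequency only by $O(a^2)$, which is below the error of our results.

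Let $Y$ be a real normalized spherical harmonic with $-\Delta Y=L^2Y$ and $L^2=j(j+1)$. Put $Y_A=\nabla_AY/L$ and
\begin{equation}
B_t=\phi\,Ye^{-iEt},\qquad B_x=g\,Ye^{-iEt},\qquad B_A=(h\,Y_A+b\,\epsilon_A{}^BY_B)e^{-iEt},
\end{equation}
\begin{equation}
\ell(r)=L\left(1+\frac{\alpha L^2}{r^2}\right),\qquad V(r)=m^2+\frac{\ell^2}{r^2}.
\end{equation}
Consider first the EF chart, with $D=D_x$. Define
\[
Z=Dh-\ell g,\qquad p=FDb-iEb,\qquad e=-r^2(D\phi+iEg),\qquad q=FZ-iEh-\ell\phi .
\]
Varying $b$, $\phi$, $h$ and $g$ gives, in that order,
\begin{equation}
Dp=iEDb+Vb,\quad De=m^2r^2g-\ell Z,\quad Dq=iEZ+m^2h,\quad m^2r^2(\phi+Fg)=iEe+\ell q .
\end{equation}
We eliminate $g$ and $Z$ algebraically. With $\Psi=(b,ap;\,\phi,ae;\,h,aq)$ and $\delta=a\partial_x$, the result is
\begin{equation}
P(\delta)\Psi=N\left[A+aE\left(\frac{i\gamma}{F}+K\right)+a^2E^2C\right]\Psi,\qquad P(z)=z-z^3,\label{system}
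\end{equation}
where $N=\gamma=1$ for now. The matrix $A$ has one block for each polarization $I=1,2,3$:
\begin{equation}
A_I=\begin{pmatrix}0&u_I\\ \alpha V/(Fu_I)&0\end{pmatrix},\qquad u_1=\frac1F,\quad u_2=-\frac1{r^2},\quad u_3=\frac{V}{m^2F}.
\end{equation}
The other two matrices are
\begin{equation}
K\Psi=\frac{ia\ell}{F}\left(0,0;\,-\frac{aq}{\alpha m^2r^2},-h;\,\frac{ae}{\alpha m^2r^2},\phi\right),\qquad
C\Psi=\frac1F\left(0,-b;\,\frac{ae}{\alpha m^2r^2},0;\,0,-h\right).
\end{equation}
Direct multiplication gives
\begin{equation}
A^2=\alpha V/F,\qquad AK+KA=0.\label{algebra}
\end{equation}
For $j=0$ only the block $I=2$ is present, and all multiplicities below drop from three to one.

In any chart the elimination is algebraic, so the right side of (\ref{system}) is the undeformed radial matrix of that chart with $L$ replaced by $\ell$. In the undeformed theory, the change (\ref{chart}) multiplies $\Psi$ by $e^{-iE\chi}$ and gives $\partial_x=N\partial_r$. This accounts for the factors $N$ and $\gamma$, and so (\ref{system}) holds in every chart (\ref{chart}).

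Introduce the Hermitian form $\langle\Psi,\Psi\rangle=a\im(\bar bp+\bar\phi e+\bar hq)$. For real $x$ and $E$, the matrix in (\ref{system}) is anti-Hermitian with respect to this form. Hence the radial flux
\begin{equation}
J=\langle\Psi,\Psi\rangle+\langle\delta\Psi,\delta\Psi\rangle-\langle\Psi,\delta^2\Psi\rangle-\langle\delta^2\Psi,\Psi\rangle\label{flux}
\end{equation}
is constant on each side of the horizon.

We study the limit
\begin{equation}
a\to0\quad\text{with the geometry, }\alpha m^2\text{ and }\alpha L^2\text{ fixed, and }E\text{ bounded}.\label{limit}
\end{equation}
It describes a macroscopic BH and frequencies of the order of $T_H$. The couplings $\alpha m^2$ and $\alpha L^2$ need not be small, and our estimates are locally uniform in them. In this limit $A$, $K$ and $C$ do not depend on $a$. At leading order, the local solutions $e^{zx/a}$ obey
\begin{equation}
P(z)^2=s^2,\qquad s^2\equiv\frac{\alpha U}{F},\qquad U\equiv N^2V.\label{char}
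\end{equation}
The six roots are distinct unless $s^2=0$ or $s^2=4/27$. Each root carries three polarizations.

\subsection{Boundary conditions, vacuum and detector}

We make one assumption on the couplings.

\medskip\noindent
(H) \emph{On $(r_+,r_b]$ the function $s^2$ takes the value $4/27$ at exactly one point $r_c<r_b$, and its derivative there is nonzero.}
\medskip

\noindent
This holds for all sufficiently small couplings. In the EF chart it holds for \emph{all} couplings if $F'>0$ outside the horizon, $F\to\infty$, and $r_b$ is large enough.

At each end of $[x_0,x_b]$ we decompose the data $(\Psi,\delta\Psi,\delta^2\Psi)$ along the roots of (\ref{char}). We call boundary conditions \emph{admissible} if they have the following form.
\begin{itemize}
\item At $x_0$, the components with $\re z<0$ are linear functions of the others.
\item At $x_b$, the components with $\re z>0$ are linear functions of the others, in such a way that $J=0$.
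\end{itemize}
These linear maps must stay bounded as $a\to0$, and the conditions at $-E$ must be the complex conjugates of those at $E$.

At $x_0$ one may simply set to zero the waves that grow toward the singularity. At $x_b$ one may place a reflecting wall, on which $b,\phi,h$ and their first two derivatives vanish. The wall is admissible because the three roots with $\re z>0$ have a nonzero Vandermonde determinant, and every term of (\ref{flux}) vanishes there.

The AdS boundary itself gives an admissible condition in the EF chart, provided $\nu>-2$ and $0<s^2<4/27$ for all $r>r_c$. To see this, write (\ref{system}) on $[r_b,\infty)$ as a first-order system in the eigenvectors (\ref{eig}) below. Its matrix is $\operatorname{diag}(z)/a+O(1/r)$, and the roots are real with $r|z|$ bounded below. In the variable $\ln r$, this is a bounded perturbation of an exponential dichotomy whose rate is of order $1/a$. By the roughness theorem for dichotomies \cite{Coppel}, the decaying solutions form a subspace within $O(a)$ of the span of the roots $z<0$. They decay faster than $r^{-\mathrm{const}/a}$, so they have $J=0$, and all other solutions grow.

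We use the standard stationary vacuum \cite{Unruh,DR,BMPS}, in which the short-wavelength modes leaving the horizon are unexcited. Its positive-frequency modes contain only positive large wave numbers, which means that they cross $x=0$ by analytic continuation through $\im x>0$. For real $E$ of either sign, let $\mathcal S(E)$ be the space of solutions of (\ref{system}) with this property that obey the boundary conditions.

No flux crosses $x_b$, so the norm of a mode is its inward flux $-J(x_0)$, up to a constant independent of $E$. Let $\Phi_{E,I}$ be an orthonormal basis of $\mathcal S(E)$. The part of the quantum field with frequency $E>0$ is
\begin{equation}
\hat\Psi_E=\sum_I\left(\hat a_{E,I}\,\Phi_{E,I}+\hat a^\dagger_{-E,I}\,\overline{\Phi_{-E,I}}\right),\qquad \hat a_{\pm E,I}|0\rangle=0 .\label{field}
\end{equation}

A static two-level detector at $r_d\in(r_c,r_b)$ is weakly coupled to one partial wave, through any fixed nonzero real combination $O(\Psi)$ of $b,\phi,h$ at $r_d$. Let its gap in Killing energy be $E>0$. By the golden rule, its de-excitation and excitation rates are a common constant times $\mathcal R(E)$ and $\mathcal R(-E)$ respectively, where
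\begin{equation}
\mathcal R(E)=\sum_I|O(\Phi_{E,I})|^2 .
\end{equation}

\subsection{The temperature at finite coupling}

\begin{theorem}
Assume (H) and admissible boundary conditions. For small $a$ in the limit (\ref{limit}), the space $\mathcal S(E)$ has one mode for each polarization, the form $-J(x_0)$ is positive definite on it, and
\begin{equation}
\frac{\mathcal R(-E)}{\mathcal R(E)}=e^{-E/T'_H}\,[1+O(a)].\label{balance}
\end{equation}
The temperature is given by
\begin{equation}
\frac1{T'_H}=6\int_{r_+}^{r_c}\frac{y}{(3y^2-1)\sqrt{3y^2-4}}\,\frac{\gamma\,dr}{F},\label{main}
\end{equation}
where $y(r)>2/\sqrt3$ solves $y^3-y=\sqrt{\alpha U/F}$. In particular $0<T'_H<\infty$, and $T'_H$ does not depend on $E$, the polarization, $r_d$ or the boundary conditions.

If $(F/U)'>0$ on $[r_+,r_c]$, then
\begin{equation}
\boxed{\ \frac1{T'_H}=\frac3\pi\int_0^{\pi/3}\frac{d\theta}{T_{\rm loc}(r_\theta)},\qquad T_{\rm loc}=\frac{1}{4\pi\gamma}\left(F'-\frac{FU'}{U}\right),\ }\label{mean}
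\end{equation}
where $r_\theta\in[r_+,r_c]$ solves
\begin{equation}
F=\alpha\,\eta(\theta)\,U,\qquad \eta(\theta)=\frac{(4\cos^2\theta-1)^3}{4\cos^2\theta}.\label{rtheta}
\end{equation}
\end{theorem}

The proof uses Levinson's integral equations \cite{Levinson} along a complex path, as in the complex WKB method \cite{Fedoryuk}. The main point is to find one path that controls all six roots at every coupling.

\begin{proof}
\emph{Step 1: the roots.} Take $s>0$ outside the horizon. For $x>x_c$, the equation $P(z)=-s$ has two negative roots $z_2<z_1<0$. Its three roots sum to zero, so the six roots of (\ref{char}) are
\[
z_1,\quad z_2,\quad z_3=z_1+z_2,\quad z_4=-z_1,\quad z_5=-z_2,\quad z_6=-z_3 .
\]
We continue them to the left, passing just above $x_c$ and $0$.

At $x_c$ the roots $z_1$ and $z_2$ meet at $-1/\sqrt3$, and $z_1-z_2$ is $(x-x_c)^{1/2}$ times a positive analytic function. Hence
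\begin{equation}
z_{1,2}=\tfrac12\left(-y\pm i\sqrt{3y^2-4}\right)\qquad(0<x<x_c).\label{layer}
\end{equation}
As $x\to0$ we have $s\propto x^{-1/2}$ and $z_{1,2}\simeq e^{\pm2\pi i/3}s^{1/3}$. Passing above $0$ rotates these roots by $-\pi/6$. Therefore
\begin{equation}
z_1=i\kappa,\qquad z_2=-\frac{i\kappa}2-\sqrt{1+\frac{3\kappa^2}4},\qquad \kappa>0\qquad(x<0),\label{inside}
\end{equation}
where $\kappa+\kappa^3=|s|$. Thus the boundary condition at $x_0$ fixes the components along $z_2,z_3$, and the one at $x_b$ fixes those along $z_4,z_5,z_6$.

\emph{Step 2: the path.} We construct a path $\Gamma$ from $x_0$ to $x_b$, passing above $0$ and $x_c$, along which
\begin{equation}
\re(z_2\,dx)\le\re(z_1\,dx)\le0 .\label{prog}
\end{equation}
By Step 1, this holds on each of the three real intervals, and it holds strictly for $x>x_c$. It remains to avoid the two singular points.

Put $\xi(x)=-i\int_0^x(z_1-z_2)\,dx$. The first inequality in (\ref{prog}) says that $\im\xi$ does not increase. The function $\xi$ is real and increasing on $(0,x_c)$. Near $0$ it is holomorphic in $x^{1/6}$, with leading term a positive multiple of $x^{5/6}$. So for small $\varepsilon>0$, the level curve $\im\xi=\varepsilon$ leaves the negative real axis, passes above $0$, and runs just above $(0,x_c)$.

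We follow the real axis from $x_0$ to the start of this curve, and then follow the curve with $d\xi>0$. On it,
\[
\re(z_1\,dx)=-\im\!\left(\frac{z_1}{z_1-z_2}\right)d\xi .
\]
By (\ref{layer}), the imaginary part equals $y/(2\sqrt{3y^2-4})>0$ on $(0,x_c)$. It tends to $1/(2\sqrt3)$ as $x\to0$ from any direction in the upper half-plane. By continuity, for small $\varepsilon$, condition (\ref{prog}) holds on the curve until it enters a fixed small disc around $x_c$.

In that disc, $\xi=\xi(x_c)-i\varpi^{3/2}$, where $\varpi$ is a conformal coordinate that is real and increasing on the real axis. We stay on the level curve until $\arg\varpi=\pi/2$. On this piece $\arg d\varpi=(\pi-\arg\varpi)/2$ lies in $(0,\pi/4]$. We then return to the real axis along the straight line with $\arg d\varpi=-\pi/4$, on which
\[
d\im\xi=-\tfrac32\re(\varpi^{1/2}d\varpi)<0 .
\]
On both pieces $|\arg d\varpi|\le\pi/4$ and $z_1$ is close to $-1/\sqrt3$, so $\re(z_1\,dx)<0$. Finally we follow the real axis through $x_d$ to $x_b$. The path does not depend on $a$, and the roots are distinct on it.

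The differences $z_n-z_1$ for $n=3,4,5,6$ are $z_2$, $-2z_1$, $-z_1-z_2$ and $-2z_1-z_2$. Hence (\ref{prog}) gives
\begin{equation}
\re[(z_n-z_1)dx]\le0\quad(n=2,3),\qquad \re[(z_n-z_1)dx]\ge0\quad(n=4,5,6),\label{dich}
\end{equation}
with strict inequalities on the last real segment.

\emph{Step 3: the amplitudes.} The data $\mathbf U=(\Psi,\delta\Psi,\delta^2\Psi)$ obey a system
\[
a\,\partial_x\mathbf U=(\mathbf A_0+a\mathbf A_1+a^2\mathbf A_2)\mathbf U .
\]
The eigenvectors of $\mathbf A_0$ for a root $z$ are
\begin{equation}
(1,z,z^2)\otimes\mathbf e_I,\qquad \mathbf e_I=(c_I,1/c_I)\ \text{in block }I,\qquad c_I^2=\frac{Nu_I}{P(z)} .\label{eig}
\end{equation}
Substitute $\mathbf U=\exp(a^{-1}\int_{x_0}^xz_1dx)\,Q(1+aQ_1)\,w$, where the columns of $Q$ are eigenvectors. Since the roots are distinct on $\Gamma$, we can choose $Q_1$ to remove the first-order terms that connect different roots. We remove the remaining first-order terms by letting the columns of $Q$ solve the transport equations. Then $w=(w_1,\dots,w_6)$, with $w_n\in\mathbb C^3$, satisfies
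\begin{equation}
\partial_xw_n=\frac{z_n-z_1}{a}\,w_n+a\,(Gw)_n,\label{normal}
\end{equation}
where $G$ is bounded on $\Gamma$ uniformly in $a$.

We need the columns explicitly only for $z_1$. Write $P_1=P'(z_1)=1-3z_1^2$ and insert $\Psi=\psi\exp(a^{-1}\int z_1dx)$ into (\ref{system}). The transport equation says that
\[
P_1\partial_x\psi+\tfrac12(\partial_xP_1)\psi-NE\left(\frac{i\gamma}F+K\right)\psi
\]
has no component in the eigenspace of $A$ spanned by the $\mathbf e_I$. The vector $\partial_x\mathbf e_I\propto(c_I,-1/c_I)$ lies in the opposite eigenspace. So does $K\mathbf e_I$, by (\ref{algebra}). The polarizations therefore do not mix at this order, and
\begin{equation}
\psi_I=P_1^{-1/2}\,e^{iE\tau}\,\mathbf e_I,\qquad \tau(x)=\int_{x_0}^x\frac{\gamma N\,dx}{FP_1},\label{amp}
\end{equation}
with the integral taken along $\Gamma$.

\emph{Step 4: the exact modes.} Let $\mathcal E_n(x,x')=\exp[a^{-1}\int_{x'}^x(z_n-z_1)dx]$. Equation (\ref{normal}) is equivalent to
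\begin{equation}
w_n(x)=\mathcal E_n(x,x_n)\,w_n(x_n)+a\int_{x_n}^x\mathcal E_n(x,x')\,(Gw)_n(x')\,dx',
\end{equation}
where $x_n=x_0$ for $n\le3$ and $x_n=x_b$ for $n\ge4$. By (\ref{dich}), every kernel here has modulus at most one. The integral terms are therefore $O(a)$ as operators in the supremum norm. For $n\ne1$, the factor $\mathcal E_n(x,x_n)$ is exponentially small at $x=x_d$ and at the end of $\Gamma$ opposite to $x_n$.

Prescribe $w_1(x_0)=\mathbf v$. The boundary conditions express the other $w_n(x_n)$ through $\mathbf v$, the integral terms, and exponentially small multiples of the $w_n(x_n)$ themselves. For small $a$ the whole system is thus a contraction, and it has a unique solution with $\sup|w|=O(|\mathbf v|)$.

Equation (\ref{system}) is singular only at $x=0$, so its solutions along $\Gamma$ are exactly those continued above the horizon. Hence $\mathbf v$ parametrizes $\mathcal S(E)$. For $|\mathbf v|=1$ we have
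\begin{equation}
w(x_d)=(\mathbf v,0,\dots,0)+O(a),\qquad w_{4,5,6}(x_0)=O(a),\qquad w_{2,3}(x_0)=O(1).\label{est}
\end{equation}

To compute the norm, evaluate the form (\ref{flux}) at $x_0$ on eigenvectors with roots $z$ and $z'$. It equals
\[
\frac{P(\bar z)+P(z')}{\bar z+z'}\,\langle\mathbf e,\mathbf e'\rangle .
\]
Since $A$ is anti-Hermitian, this vanishes unless $z'=-\bar z$, in which case it is $P'(z')\langle\mathbf e,\mathbf e'\rangle$. By (\ref{inside}), $w_2$ and $w_3$ pair only with $w_6$ and $w_5$, which are $O(a)$.

Inside the horizon all three $u_I$ are negative and $P(z_1)=i|s|$. So $c_I^2$ is a positive multiple of $i$, and $\langle\mathbf e_I,\mathbf e_I\rangle=\im(\bar c_I/c_I)=-1$. Also $P_1=1+3\kappa^2>0$ there. From (\ref{amp}) and (\ref{est}) we obtain
\begin{equation}
-J(x_0)=|\mathbf v|^2\,[1+O(a)].\label{norm}
\end{equation}
This proves the statements about $\mathcal S(E)$.

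The flux pairing of $\overline{\mathcal S(-E)}$ with $\mathcal S(E)$ is bilinear in functions holomorphic along $\Gamma$. It is therefore constant on $\Gamma$, and it vanishes because it vanishes at $x_b$. So the modes in (\ref{field}) are mutually orthogonal, and they span all six propagating channels at $x_0$, as canonical quantization requires.

\emph{Step 5: the temperature.} Equations (\ref{amp}), (\ref{est}) and (\ref{norm}) give
\[
\mathcal R(E)=\mathcal R_0\,e^{-2E\im\tau(x_d)}\,[1+O(a)].
\]
Here $\mathcal R_0$ does not depend on $E$, and it is positive because every $c_I$ is nonzero. This proves (\ref{balance}) with $1/T'_H=-4\im\tau(x_d)$.

The integrand of $\tau$ is $O(|x|^{-2/3})$ at $0$ and $O(|x-x_c|^{-1/2})$ at $x_c$. We may therefore flatten $\Gamma$ onto the real axis. There the integrand is real except on $(0,x_c)$, where (\ref{layer}) gives
\[
\im\frac1{1-3z_1^2}=-\frac{3y}{2(3y^2-1)\sqrt{3y^2-4}} .
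\]
This proves (\ref{main}).

If $(F/U)'>0$, we can use $y$ as the integration variable, with
\[
\frac{\gamma\,dr}{F}=-\frac{1}{2\pi T_{\rm loc}}\frac{ds}{s},\qquad \frac{ds}s=\frac{(3y^2-1)\,dy}{y(y^2-1)} .
\]
Now set $\tan\theta=\sqrt{3y^2-4}/y$, which maps $y\in(2/\sqrt3,\infty)$ onto $\theta\in(0,\pi/3)$. Then
\[
d\theta=\frac{dy}{(y^2-1)\sqrt{3y^2-4}},\qquad y^2=\frac{4\cos^2\theta}{4\cos^2\theta-1},\qquad s^2=\frac1{\eta(\theta)} .
\]
These relations turn (\ref{main}) into (\ref{mean}).
\end{proof}

\subsection{All orders and higher deformations}

The cubic $P$ is the first truncation of the law $k_{\rm wave}=M_F\tanh(p/M_F)$ of Ref.~\cite{Hoss}, with $\alpha=1/(3M_F^2)$. At small but fixed coupling, the argument extends to higher truncations.

\begin{theorem}
Let $P(z)=z-z^3+\cdots$ be a real odd polynomial with simple zeros, such that $-iP(i\kappa)$ has nonnegative coefficients. Take $aD_x=P(a\partial_x)$ and $\ell=-i(r/a)P(iaL/r)$, with admissible boundary conditions. Fix $r_d\in(r_+,r_b)$. For all sufficiently small fixed $\alpha m^2$ and $\alpha L^2$, Eq.~(\ref{balance}) holds with the convergent series
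\begin{equation}
\frac1{T'_H}=4\pi\sum_{n\ge0}\frac{d_n\alpha^n}{n!}\left[\left(\frac1{F'}\frac{d}{dr}\right)^{n}\frac{\gamma U^n}{F'}\right]_{r_+}.\label{series}
\end{equation}
The numbers $d_n$ are defined by $dz/d\sigma=\sum_nd_n\sigma^{2n}$, where $z(\sigma)$ inverts $\sigma=P(z)$ near $0$.
\end{theorem}

\begin{proof}
Let $\Gamma$ follow the real axis, except for a small triangular detour above $0$ whose sides make angles $\pm\varphi$ with the axis. For small couplings, $s$ is small and nonzero on $\Gamma$, so the roots of (\ref{char}) are distinct. Two of them are $\pm z_1$, with $z_1=-s[1+O(s^2)]$. The others lie near the nonzero zeros of $P$, none of which is imaginary.

Choose $\varphi$ small, then the triangle small, and then the couplings small. For each of the other roots $z$, the quantity $\re[(z-z_1)dx]$ has the sign of $\re z$. On the triangle $s\propto x^{-1/2}[1+O(x)]$ and $|\arg(x^{-1/2}dx)|\le\pi/2-\varphi$, so $\re(z_1dx)<0$. On the real parts of $\Gamma$, the root $z_1$ is imaginary or negative. This is the analogue of (\ref{dich}).

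For $P=\sum_np_nz^{2n+1}$, the flux is
\[
J=\sum_np_n\sum_{n'=0}^{2n}(-1)^{n'}\langle\delta^{n'}\Psi,\delta^{2n-n'}\Psi\rangle .
\]
Steps 3 and 4 apply without other changes, and they give
\[
\frac1{T'_H}=-4\im\int_\Gamma\frac{\gamma\,dr}{F\,P'(z_1)}=-4\sum_nd_n\alpha^n\im\int_\Gamma\frac{\gamma U^n}{F^{n+1}}\,dr .
\]
The series converges uniformly on $\Gamma$. Each integrand is meromorphic and real on the real axis, so the imaginary part of its integral is $-\pi$ times its residue at $r_+$. Computing the residue with $F$ as the variable gives (\ref{series}).
\end{proof}

For the cubic, Lagrange inversion gives $d_n=\binom{3n}{n}=1,3,15,\dots$. For a truncation of the $\tanh$ law, the $d_n$ agree up to the order of truncation with the coefficients $1,3,6,\dots$ of $\sec^2(\sqrt3\,\sigma)$. In every case the first order is
\begin{equation}
T'_H\simeq T_H(1-\alpha\Xi),\qquad \Xi=3\,\frac{d}{dr}\left[\frac{\gamma N^2}{F'}\left(m^2+\frac{L^2}{r^2}\right)\right]_{r_+}.\label{first}
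\end{equation}

\begin{corollary}
There is no BH and no chart (\ref{chart}) for which $T'_H$ is independent of both $m$ and $L$.
\end{corollary}

\begin{proof}
By (\ref{first}), the derivatives of $\gamma N^2/F'$ and of $\gamma N^2/(r^2F')$ would both vanish at $r_+$. This would force $\gamma N^2/F'=0$ there, which is false.
\end{proof}

\subsection{Application to Kiselev-like AdS black holes}

We now use the cubic deformation in the EF chart. Inserting (\ref{metric}) into (\ref{first}) and eliminating $M$ gives
\begin{equation}
\Xi=\frac{3}{(4\pi r_+T_H)^2}\left\{m^2\left[2-\frac{k(\nu-1)(\nu+2)}{r_+^{\nu}}\right]-L^2\left[\frac6{l^2}+\frac{k\nu(\nu-1)}{r_+^{\nu+2}}\right]\right\}.\label{xi}
\end{equation}
Unlike the coefficient in (\ref{old}), this one depends on the fluid, on $\zeta$ and on $l$, and it can have either sign. For a weak fluid, mass lowers the temperature and angular momentum raises it. In the Schwarzschild limit, $\Xi=6m^2$.

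At finite coupling we have the following bound.

\begin{corollary}
Suppose $k\nu(\nu-1)\ge0$. For every $\alpha m^2>0$ and $\alpha L^2\ge0$, assumption (H) holds when $r_b$ is large enough, and
\begin{equation}
T'_H\ \ge\ \min\left\{T_H,\ \frac{3r_+}{4\pi l^2}\right\}.\label{bound}
\end{equation}
\end{corollary}

\begin{proof}
From (\ref{metric}),
\[
(r^2F')'=\frac{6r^2}{l^2}+\frac{k\nu(\nu-1)}{r^{\nu}}\ge\frac{6r^2}{l^2}.
\]
Integrate from $r_+$ and put $\rho=r_+/r\le1$. Then
\[
F'(r)\ge\rho^2F'(r_+)+\frac{2r_+}{l^2}\left(\frac1\rho-\rho^2\right)\ge\rho^2F'(r_+)+(1-\rho^2)\frac{3r_+}{l^2}.
\]
So $F'/4\pi$ is at least the right side of (\ref{bound}). Since $V'\le0$, the function $F/V$ increases from $0$ to $\infty$ with positive derivative, which gives (H). For the same reason $T_{\rm loc}\ge F'/4\pi$. The bound now follows from (\ref{mean}).
\end{proof}

For $k>0$, the hypothesis covers the radiation ($\omega=1/3$), quintessence ($\omega=-2/3$) and phantom ($\omega=-4/3$) fields for all $\zeta\ge0$. It covers dust ($\omega=0$) for $-8\pi/3<\zeta\le0$. The phantom metric has $\nu<-2$ and is not asymptotically AdS, so in that case we use the wall at $r_b$.

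\section{Entropy corrections}

By Corollary 1, no single entropy satisfies $dM=T'_H\,dS$ for all particles at once. For a given $m$ and $L$, however, this relation can be integrated exactly. We stay in the EF chart, assume (H) and $F'>0$ outside the horizon, and hold $k,l,\zeta,\omega$ fixed.

Differentiate (\ref{rtheta}) with respect to $M$. We have $\partial_MF=-2/r$, and $F'-\alpha\eta V'=4\pi T_{\rm loc}$ at $r_\theta$. Hence
\begin{equation}
\frac{d(\pi r_\theta^2)}{dM}=\frac1{T_{\rm loc}(r_\theta)} .
\end{equation}
Averaging over $\theta$ and using (\ref{mean}), we find, up to an additive constant,
\begin{equation}
S=\frac3\pi\int_0^{\pi/3}\pi r_\theta^2\,d\theta .\label{entropy}
\end{equation}
The area law thus survives at finite coupling, with the horizon area replaced by the mean area of the layer. In particular $\pi r_+^2<S<\pi r_c^2$.

To expand (\ref{entropy}), write $\eta=3+2\cos2\theta+2\cos4\theta-\frac14\sec^2\theta$. Its mean over $(0,\pi/3)$ is $3$, in agreement with $d_1=3$. Since $r_\theta\simeq r_++\alpha\eta V/F'$, the first order is
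\begin{equation}
S\simeq\pi r_+^2+\frac{3\alpha r_+}{2T_H}\left(m^2+\frac{L^2}{r_+^2}\right).
\end{equation}

Reference \cite{Ali} instead adds the fluctuation term $-\frac12\ln(\pi r_+^2T_H'^2)$ to the area law. With the temperature (\ref{old}), that term diverges at $\alpha\Xi=1$. With the temperature (\ref{main}), it is finite wherever (H) holds.

\section{Discussion}

We have derived the temperature of GUP-deformed vector bosons from the response of a detector, at finite $\alpha m^2$ and $\alpha L^2$. In the undeformed theory, the Boltzmann factor comes from a pole at $r_+$. In the deformed theory that pole is absent. The factor builds up across the layer $r_+<r<r_c$, whose outer edge is where the ordinary evanescent wave meets one of the additional waves of the sixth-order equation.

The consequences are as follows.
\begin{itemize}
\item \textbf{Corrected temperature.} A detector coupled to a given partial wave equilibrates at the temperature (\ref{main}), which is the same for the three polarizations. Its first order has the form (\ref{old}), with the coefficient (\ref{first}).
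\item \textbf{Positivity.} The zero of a first-order formula is not a zero of $T'_H$. Under the hypothesis of Corollary 2, no choice of $\alpha$, $m$ or $L$ brings the temperature below (\ref{bound}).
\item \textbf{Dependence on the particle.} Detectors coupled to different masses or partial waves can settle at different temperatures, and no chart (\ref{chart}) removes this effect. A similar temperature difference, caused by unequal limiting speeds, underlies the second-law paradoxes of Refs.~\cite{DS,EFJW}. Here it comes from the higher-derivative terms alone.
\item \textbf{Corrected entropy.} For each channel in the EF chart, the Clausius entropy is the mean area (\ref{entropy}).
\end{itemize}

The results have the following limits. They concern horizon-regular charts, and we claim nothing about the static-chart equation of Refs.~\cite{Li,Ali}. In proper-distance charts $s^2\ge\alpha m^2$, so (H) requires $\alpha m^2<4/27$ there. The large-coupling statements are specific to the cubic derivative, since for higher polynomials we have treated only small fixed couplings.

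The quanta considered are confined near the BH, so the individual detector rates are exponentially small, although their ratio is not. For light quanta the shift lies within our $O(a)$ error. The state is the stationary vacuum, and we do not address whether a collapse prepares it when a minimal length is present \cite{BGLS,Chau}. Finally, the background is fixed and much larger than $\sqrt\alpha$, so the last stage of evaporation lies outside this analysis.

\end{document}
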